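\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\Sect}[1]{\par\bigskip\bigskip\centerline{\scshape #1}\nopagebreak}
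\newcommand{\Par}[1]{\par\medskip\noindent #1\ \ }
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title{The generalized Nash problem for spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The generalized Nash problem asks when the arcs with one divisorial valuation are limits of arcs with another. We solve it for the invariant valuations of an arbitrary spherical variety in characteristic zero. The answer is given by a monoid read off from the colored cone. We deduce a description of the Nash valuations of all spherical varieties, and prove that the Nash map is bijective for horospherical ones. For every spherical subgroup $H\subset G$ we also determine the closure relations between the orbits of the loop group of $H$ on the affine Grassmannian of $G$.
\end{abstract}

\Sect{0. Introduction}

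\Par{0.1} Let $X$ be a variety over an algebraically closed field $k$ of characteristic zero, and $X_\infty$ its space of arcs. A dominant arc $\gamma:\Spec K[[t]]\to X$ defines a valuation $f\mapsto\ord_t f(\gamma)$ of $k(X)$. Given a divisorial valuation $v=m\ord_E$ with a center on $X$, write $C_X(v)\subset X_\infty$ for the closure of the set of arcs with valuation $v$. This is the \emph{maximal divisorial set} of $v$. It is irreducible, and its generic point has valuation $v$. The \emph{Nash order} is defined by
$$
v\le_X w\quad\Longleftrightarrow\quad C_X(w)\subset C_X(v).
$$
The minimal elements among the valuations centered in $\Sing X$ are the \emph{Nash valuations}. They index the irreducible components of the space of arcs through $\Sing X$. The \emph{generalized Nash problem}, formulated by Ishii \cite{I2}, is to describe the order $\le_X$.

If $v\le_X w$, then $v(f)\le w(f)$ for all $f$ in the local ring of the center of $w$. The converse fails already for the affine plane \cite{I2}. The problem has been solved for the invariant valuations of toric varieties by Ishii \cite{I1,I2}, of determinantal varieties by Docampo \cite{Do}, and of non-rational normal varieties with a torus action of complexity one by Bourqui, Langlois and Mourtada \cite{BLM}. There are partial results for Grassmannians \cite{DN} and for the plane \cite{FPP}.

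\Par{0.2} Toric and determinantal varieties are examples of \emph{spherical varieties}, that is, normal varieties with an action of a connected reductive group $G$ such that a Borel subgroup has an open orbit. Reductive monoids, symmetric varieties and horospherical varieties are further examples. In this paper we solve the generalized Nash problem for the $G$-invariant valuations of any spherical variety $X$.

These valuations form a submonoid $\cV$ of a lattice $N$. Each $G$-orbit $Y\subset X$ has a colored cone $(\cC_Y,\cD_Y)$, and each color $D$ gives a vector $\rho(D)\in N$ (cf.~1.1 and 1.2). Let $M_Y$ be the monoid generated by $\cV\cap\cC_Y$ and $\rho(\cD_Y)$. Theorem~\ref{Th_main} says that if $Y$ is the orbit dense in the center of $w$, then
$$
v\le_X w\quad\Longleftrightarrow\quad v\in\cC_Y\ \text{ and }\ w-v\in M_Y .
$$
This determines the Nash valuations of $X$. It also shows that on a locally factorial $X$ the inequalities $v(f)\le w(f)$ characterize the Nash order on invariant valuations. In general they do not, since $M_Y$ may be smaller than $\cC_Y\cap N$ (cf.~3.1). For horospherical varieties we go on to solve the classical Nash problem (Theorem~\ref{Th_horo}), extending the theorem of Ishii and Koll\'ar on toric varieties \cite{IK}.

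The same construction describes the degenerations of loops in a spherical homogeneous space $G/H$ (Theorem~\ref{Th_loops}), and so the closures of the $H(k((t)))$-orbits on the affine Grassmannian of $G$ (cf.~3.3). Such closure relations were known for symmetric spaces \cite{Na,CY}. For varieties whose dual group is the whole dual group of $G$, they were studied on a global model in (\cite{SW}, Sect.~5).

\Par{0.3} The necessity of our condition follows from Reguera's curve selection lemma. The main task is to construct degenerations of arcs. In general they do not lift to a toroidal model of $X$, so one cannot reduce to the toric case as in \cite{BLM}. We replace the formal disc by $\PP^1$, build a curve meeting prescribed colors at auxiliary points, and let these points collide with the origin.

Building such curves from their principal parts is a known technique \cite{BHM}; it underlies the factorization of Zastava spaces \cite{FM,GN,SW}. Here one must also control the limit of the curves. This is done in Proposition~\ref{Pp_local}, which provides principal parts that stay bounded when the curve moves to infinity in any direction of the valuation cone.

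Sect.~1 collects the facts on loops that we need. The main theorems are stated and proved in Sect.~2, and Sect.~3 contains the applications.

\Sect{1. Loops in spherical varieties}

\Par{1.1 {\scshape Notation}} All fields are extensions of $k$. Let $G$ be a connected reductive group, $B\subset G$ a Borel subgroup, and $X^\bullet=G/H$ a homogeneous space with an open $B$-orbit $X^\circ$. The complement of $X^\circ$ in $X^\bullet$ is a divisor. Its irreducible components are the \emph{colors}, and $\cD$ is the set of colors.

Let $\Xi$ be the lattice of weights of $B$-eigenfunctions in $k(X^\bullet)$. For $\lambda\in\Xi$ the eigenfunction $f_\lambda$, with $f_\lambda(b^{-1}x)=\lambda(b)f_\lambda(x)$, is unique up to a scalar. Set $N=\Hom(\Xi,\ZZ)$. For $D\in\cD$ define $\rho(D)\in N$ by $\pair{\rho(D),\lambda}=\ord_D f_\lambda$.

Let $\cV$ be the set of $G$-invariant $\ZZ$-valued valuations of $k(X^\bullet)$. They are divisorial; we include the trivial valuation, with $C_X(0)=X_\infty$. The formula $\pair{v,\lambda}=v(f_\lambda)$ identifies $\cV$ with the set of lattice points of the cone
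$$
\cV_\QQ=\{n\in N_\QQ\mid\pair{n,\sigma}\le 0\ \text{for all}\ \sigma\in\Sigma\},
$$
where $\Sigma$ is the finite set of spherical roots. Our references for spherical varieties are \cite{K1,Ti}.

\Par{1.2 {\scshape Embeddings}} An \emph{embedding} is a normal $G$-variety $X$ containing $X^\bullet$ as an open orbit. Write $\bar D$ for the closure of a color $D$ in an embedding. Let $Y\subset X$ be a $G$-orbit. Set $\cD_Y=\{D\in\cD\mid Y\subset\bar D\}$. Let $\cC_Y\subset N_\QQ$ be the cone generated by $\rho(\cD_Y)$ and by the valuations of the $G$-stable prime divisors containing $Y$. It is strictly convex.

Let $X_Y$ be the complement in $X$ of the $B$-stable prime divisors not containing $Y$. This is a $B$-stable \emph{affine} open subset, and $GX_Y$ is the union of the orbits whose closure contains $Y$. A valuation $v\in\cV$ has a center on $GX_Y$ if and only if $v\in\cC_Y$. This center is $Y$ if and only if $v$ is in the relative interior of $\cC_Y$.

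For $v\in\cV$, $v\ne0$, there is a smooth embedding with two orbits $\bar X_v=X^\bullet\cup E$, where $E$ is a divisor and $v=m\ord_E$. It maps to every embedding on which $v$ has a center. For $v=0$ set $\bar X_v=X^\bullet$, $E=\emptyset$ and $m=0$. Let $\bar X_v^\circ\subset\bar X_v$ be the complement of all the $\bar D$.

\Par{1.3 {\scshape Local structure}} Let $U\subset B$ be the unipotent radical of the stabilizer of $X^\circ$ in $G$. We use the local structure theorem (\cite{BLV}; \cite{Ti}, Sect.~29) in the following form. There are a maximal torus $T\subset B$ and a point $x_0\in X^\circ$ with these properties.
\begin{itemize}
\item The functions $f_\lambda$, normalized by $f_\lambda(x_0)=1$, identify the orbit $Tx_0$ with the torus $A=\Hom(\Xi,\Gm)$.
\item The action map $U\times A\to X^\circ$, $(u,a)\mapsto u\cdot a$, is an isomorphism.
\item For every $v\in\cV$ it extends to an isomorphism $U\times A_v\to\bar X_v^\circ$, where $A_v\supset A$ is the affine toric variety of the cone $\QQ_{\ge0}v$.
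\end{itemize}
The torus $T$ acts on $A$ by translations, through a smooth surjection $\tau\mapsto\bar\tau$. So
\begin{equation}\label{eq_T}
\tau(u\cdot a)=(\tau u\tau^{-1})\cdot(\bar\tau a).
\end{equation}
For $n\in N$ and an invertible element $z$ of a $k$-algebra, write $z^n$ for the point of $A$ with $f_\lambda(z^n)=z^{\pair{n,\lambda}}$. We take $H$ to be the stabilizer of $x_0$.

\Par{1.4 {\scshape Simple roots}} For a simple root $\alpha$ let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup. One says that $\alpha$ \emph{moves} a color $D$ if $P_\alpha D\ne D$. Every color is moved by some simple root. The group $H\cap P_\alpha$ has an open orbit on $B\backslash P_\alpha\simeq\PP^1$. Let $d_\alpha$ be the number of points outside this orbit. If $\alpha$ moves a color, then $d_\alpha$ is $1$ or $2$. We need the following result of Luna on colors of types $a$ and $2a$ (\cite{Lu}, Sect.~1.4 and Sect.~2, axioms (A1), (A2), ($\Sigma$1); see also \cite{K2} and \cite{Ti}, Sect.~30).

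\begin{Lm}\label{Lm_Luna}
Let $D$ be a color moved by $\alpha$, with $d_\alpha=2$. Then $\alpha$ is a positive multiple of a spherical root, and $\pair{\rho(D),\alpha}=1$. Every $\sigma\in\Sigma$ with $\pair{\rho(D),\sigma}>0$ is a positive multiple of a simple root that moves $D$. \qed
\end{Lm}

\Par{1.5 {\scshape Types}} A \emph{loop} over a field $K$ is a point of $X^\bullet(K((t)))$. By Luna and Vust (\cite{LV}, Sect.~4; see also \cite{GN}), for $K$ algebraically closed
\begin{equation}\label{eq_Cartan}
X^\bullet(K((t)))=\bigsqcup_{v\in\cV}G(K[[t]])\,t^v .
\end{equation}

\begin{Def}
A loop over $K$ is \emph{of type} $v\in\cV$ if it lies in the orbit of $t^v$ over the algebraic closure of $K$. It is \emph{standard of type} $v$ if it equals $u\cdot(a\,t^v)$ with $u\in U(K[[t]])$ and $a\in A(K[[t]])$.
\end{Def}

By (\ref{eq_T}), a standard loop of type $v$ is a $B(\bar K[[t]])$-translate of $t^v$. Both notions are independent of the choice of the uniformizer $t$. An arc of an embedding with generic point in $X^\bullet$ gives a loop, so it has a type.

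\begin{Lm}\label{Lm_types}
Let $X$ be an embedding, $Y\subset X$ an orbit and $v\in\cV$.

\noindent 1) A loop of type $v$ extends to an arc of $GX_Y$ if and only if $v\in\cC_Y$. In this case a standard loop of type $v$ extends to an arc of $X_Y$.

\noindent 2) Assume that $v$ has a center on $X$. Then $C_X(v)$ is the closure of the set of arcs of type $v$. If $C_X(v)$ contains an arc of type $v'$, then it contains $C_X(v')$.
\end{Lm}

\begin{proof}
The case $v=0$ is clear, so let $v=m\ord_E\ne 0$. By 1.3, $t^v$ extends to an arc of $\bar X_v$ that has contact order $m$ with $E$ and has its origin in the open $B$-orbit of $E$. Conversely, an arc of $\bar X_v$ of contact order $m$ with $E$ has a $G(k)$-translate in $\bar X_v^\circ$, and this translate is standard of type $v$. So the loops of type $v$ are exactly the arcs of $\bar X_v$ of contact order $m$ with $E$. They form an irreducible set. It contains all the arcs with valuation $v$, and its generic point has valuation $v$.

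This gives the first claim of 2). In particular $C_X(v)$ is stable under the arc group of $G$, and the second claim follows from (\ref{eq_Cartan}).

By (\ref{eq_Cartan}), whether a loop extends to an arc of $GX_Y$ depends only on its type. For the generic loop of type $v$ it means that $v$ has a center on $GX_Y$, that is, $v\in\cC_Y$. In this case $\bar X_v\to X$ sends the origin of $t^v$ into the open $B$-orbit of a $G$-orbit of $GX_Y$. That $B$-orbit lies in $X_Y$, because $X_Y$ is open, $B$-stable and meets every orbit of $GX_Y$. So $t^v$ and its $B(\bar K[[t]])$-translates are arcs of $X_Y$.
\end{proof}

For a loop $\gamma\in X^\circ(K((t)))$ define $\rho(\gamma)\in N$ by $\pair{\rho(\gamma),\lambda}=\ord_t f_\lambda(\gamma)$.

\begin{Lm}\label{Lm_rho}
If $\gamma\in X^\circ(K((t)))$ is of type $v$, then $\rho(\gamma)=v+\sum_{D\in\cD}m_D\,\rho(D)$ with integers $m_D\ge0$. If $\gamma$ extends to an arc of $X_Y$, then $v\in\cC_Y$, and one can take $m_D=0$ for $D\notin\cD_Y$.
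\end{Lm}

\begin{proof}
Extend $\gamma$ to an arc of the smooth variety $\bar X_v$, and let $m_D$ be its contact order with $\bar D$. The formula is obtained by pulling back the divisor of $f_\lambda$ on $\bar X_v$. In the second case $v\in\cC_Y$ by Lemma~\ref{Lm_types}. The map $\bar X_v\to X$ sends the closure of $D$ into the closure of $D$, and the latter misses $X_Y$ if $D\notin\cD_Y$.
\end{proof}

\Par{1.6 {\scshape Families}} Set $S_K=\Spec K[[\eps,t]]$, and let $\Gamma_0\subset S_K$ be the divisor $\eps=0$. By a \emph{family} over $K$ we mean a rational map $\phi:S_K\dashrightarrow X^\circ$ that is defined at the generic point of $\Gamma_0$. Its restriction to that point is the \emph{special loop} $\phi_0\in X^\circ(K((t)))$.

For any other prime divisor $\Gamma\subset S_K$, choose a $k$-isomorphism of the completed local ring of $\Gamma$ with a power series ring $K_\Gamma[[z]]$. Then $\phi$ yields a loop $\phi_\Gamma\in X^\circ(K_\Gamma((z)))$. For the divisor $t=0$ we use the ring $K((\eps))[[t]]$ and call the result the \emph{generic loop} $\phi_\eta$. As a rational map to an embedding, $\phi$ is defined at the generic point of $\Gamma$ if and only if $\phi_\Gamma$ extends to an arc of this embedding.

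\begin{Lm}\label{Lm_sum}
For any family, $\rho(\phi_0)=\sum_{\Gamma\ne\Gamma_0}(\Gamma\cdot\Gamma_0)\,\rho(\phi_\Gamma)$. The sum is finite, the intersection numbers are positive integers, and the coefficient of $\rho(\phi_\eta)$ is $1$.
\end{Lm}

\begin{proof}
Factor the rational function $f_\lambda\circ\phi$ into prime elements of the factorial ring $K[[\eps,t]]$. The prime $\eps$ does not occur. Set $\eps=0$ and take the order in $t$.
\end{proof}

\Sect{2. The Nash order}

\Par{2.1} Set $M=\sum_{D\in\cD}\ZZ_{\ge0}\,\rho(D)$. For an orbit $Y$ of an embedding set
$$
M_Y=(\cV\cap\cC_Y)+\sum_{D\in\cD_Y}\ZZ_{\ge0}\,\rho(D)\ \subset\ \cC_Y\cap N .
$$

\begin{Th}\label{Th_main}
Let $X$ be an embedding of $X^\bullet$, and let $v,w\in\cV$ have centers on $X$. Let $Y$ be the orbit dense in the center of $w$. The following are equivalent:

\noindent a) $C_X(w)\subset C_X(v)$;

\noindent b) $v\in\cC_Y$ and $w-v\in M_Y$;

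\noindent c) there is a morphism $\Spec k[[\eps,t]]\to X$ whose special arc (at $\eps=0$) is of type $w$ and whose generic arc (over $k((\eps))$) is of type $v$.
\end{Th}

\begin{Th}\label{Th_loops}
Let $v,w\in\cV$. There is a point of $X^\bullet(k[[\eps]]((t)))$ with special loop of type $w$ and generic loop of type $v$ if and only if $w-v\in M$.
\end{Th}

The proofs are given in 2.5. The families they require are constructed in 2.2--2.4.

\Par{2.2} We first record that principal parts of maps $\PP^1\dashrightarrow U$ can be prescribed freely. Let $s$ be the coordinate on $\PP^1$.

\begin{Lm}\label{Lm_parts}
Let $R$ be a $k$-algebra, $a_1,\dots,a_n\in k$ distinct points, and $u_j\in U(R((s-a_j)))$. There is
$$
u\in U\bigl(R[(s-a_1)^{-1},\dots,(s-a_n)^{-1}]\bigr)
$$
with $u(\infty)=1$ and $u\in U(R[[s-a_j]])\,u_j$ for all $j$.
\end{Lm}

\begin{proof}
We prove this for any unipotent group, by induction on the dimension. For $\Ga$ take the sum of the polar parts of the $u_j$. In general choose a central subgroup $U_0\simeq\Ga$. The map of varieties $U\to U/U_0$ has a section sending $1$ to $1$. Use it to lift a solution for $U/U_0$ to an element $u'$. Then $u'u_j^{-1}\in U(R[[s-a_j]])\,c_j$ for some $c_j\in U_0(R((s-a_j)))$. Multiply $u'$ by a solution for $U_0$ and the elements $c_j^{-1}$.
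\end{proof}

\Par{2.3} The next statement is the heart of the construction. What matters in it is that $u$ has no pole at $\eps=0$.

\begin{Pp}\label{Pp_local}
Let $D\in\cD$ and $w\in\cV$. For every sufficiently divisible integer $e>0$ there is $u\in U(k[[\eps]][z^{-1}])$ such that the loop
$$
u\cdot\bigl(\eps^{ew}z^{\rho(D)}\bigr)\ \in\ X^\circ\bigl(k((\eps))((z))\bigr)
$$
extends to an arc $\Spec k((\eps))[[z]]\to X^\bullet$ whose origin lies on no color other than $D$.
\end{Pp}

\begin{proof}
Let $\alpha$ be a simple root that moves $D$. In Steps 1 and 2 we assume that
\begin{equation}\label{eq_wall}
d_\alpha=1,\qquad\text{or}\qquad d_\alpha=2\ \text{ and }\ \pair{w,\alpha}=0 .
\end{equation}
This condition is unchanged if $w$ is replaced by $ew$, so in these steps we may take $e=1$.

\Step 1 Let $u_\alpha:\Ga\to B$ be the root subgroup and $\dot s_\alpha$ a representative of the simple reflection. Set $p(\xi)=\dot s_\alpha u_\alpha(\xi)$. The cosets $Bp(\xi)$ form an affine line in $B\backslash P_\alpha$, whose complement is the point $\infty=B$.

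For $D'\in\cD$, pull back the divisor $\bar D'$ by the action map $P_\alpha\times\bar X_w^\circ\to\bar X_w$. The result is stable under left multiplication by $B$. So it descends to a divisor in $(B\backslash P_\alpha)\times\bar X_w^\circ$, which is disjoint from $\infty\times\bar X_w^\circ$. Such a divisor is defined by a monic polynomial $q_{D'}(x,\xi)\in k[\bar X_w^\circ][\xi]$. Since $\alpha$ moves $D$, the polynomial $q_D$ has positive degree. Set $q=\prod_{D'}q_{D'}$.

For $x\in X^\circ$ the orbit map $P_\alpha\to X^\bullet$ is smooth, so $q(x,\cdot)$ has simple roots. They are the cosets $Bp$ with $px\notin X^\circ$, hence $\deg q=d_\alpha$.

By 1.3, $x(\eps)=\eps^w$ is a $k[[\eps]]$-point of $\bar X_w^\circ$. We claim that $q(x(0),\cdot)$ still has simple roots. This is clear if $d_\alpha=1$. If $d_\alpha=2$, let $\delta\in k[\bar X_w^\circ]$ be the discriminant of $q$. For $b\in B$, the roots of $q(bx,\cdot)$ are obtained from those of $q(x,\cdot)$ by right multiplication by $b^{-1}$. This is an affine transformation of the $\xi$-line with linear part $\alpha(b)$. So $\delta(bx)=\alpha(b)^2\delta(x)$, and $\delta$ is a nonzero multiple of $f_{-2\alpha}$. Therefore $\delta(x(\eps))$ has order $-2\pair{w,\alpha}=0$ in $\eps$, as claimed.

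\Step 2 By Hensel's lemma, $q_D(x(\eps),\cdot)$ has a root $\xi_0\in k[[\eps]]$. Consider
$$
\psi=p(\xi_0+z)\,x(\eps)\ \in\ \bar X_w(k[[\eps,z]]).
$$
By Step 1, $\psi^*\bar D$ is the reduced divisor $z=0$, and $\psi^*\bar D'=0$ for $D'\ne D$. Write $w=m\ord_E$. As $E$ is $G$-stable, $\psi^*E$ is the divisor of $\eps^m$. In particular, over $k((\eps))[[z]]$ the point $\psi$ is an arc of $X^\bullet$ that meets no color other than $D$. The same is true of its translates by $B(k[[\eps,z]])$. We show that one of these translates has the required form.

Outside $z=0$ the map $\psi$ takes values in $\bar X_w^\circ=U\times A_w$. Pulling back the divisors of the functions $f_\lambda$, we find
$$
\psi=u'\cdot\bigl(a\,\eps^wz^{\rho(D)}\bigr),\qquad u'\in U(k[[\eps]]((z))),\quad a\in A(k[[\eps,z]]).
$$
Lift $a^{-1}$ to $T(k[[\eps,z]])$ and translate $\psi$ by this lift. By (\ref{eq_T}), this reduces us to $a=1$. By Lemma~\ref{Lm_parts} for one point and $R=k[[\eps]]$, a further translation by $U(k[[\eps,z]])$ brings $u'$ into $U(k[[\eps]][z^{-1}])$.

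\Step 3 It remains to treat an arbitrary $w$ when $d_\alpha=2$. By Lemma~\ref{Lm_Luna}, the half-line $w+\QQ_{\ge0}\,\rho(D)$ leaves the cone $\cV_\QQ$. Let $w+\kappa\rho(D)$, with $\kappa\in\QQ_{\ge0}$, be its last point in the cone. This point is orthogonal to some $\sigma\in\Sigma$ with $\pair{\rho(D),\sigma}>0$. By the same lemma, $\sigma$ is proportional to a simple root $\beta$ that moves $D$.

Take any $e>0$ with $e\kappa\in\ZZ$, and set $w'=ew+e\kappa\rho(D)\in\cV$. The pair $(w',\beta)$ satisfies (\ref{eq_wall}). So there is $u'\in U(k[[\eps]][z^{-1}])$ such that $u'\cdot(\eps^{w'}z^{\rho(D)})$ extends to an arc of the required kind. Apply the automorphism $z\mapsto\eps^{-e\kappa}z$ of $k((\eps))[[z]]$. It turns $\eps^{w'}z^{\rho(D)}$ into $\eps^{ew}z^{\rho(D)}$. Since $\kappa\ge0$, it takes $U(k[[\eps]][z^{-1}])$ into itself.
\end{proof}

\Par{2.4} We now glue these local models on $\PP^1$.

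\begin{Pp}\label{Pp_global}
Let $v,\theta,w\in\cV$, and let $D_1,\dots,D_n$ be colors, not necessarily distinct, such that
\begin{equation}\label{eq_w}
w=v+\theta+\rho(D_1)+\dots+\rho(D_n).
\end{equation}
There is a family $\phi$ over $k$ with the following properties:
\begin{itemize}
\item $\phi_0=t^w$, and $\phi_\eta$ is standard of type $v$;
\item for any prime divisor $\Gamma$ other than $\eps=0$ and $t=0$, either $\phi_\Gamma$ is standard of type $\theta$, or it extends to an arc of $X^\bullet$ whose origin lies on no color other than $D_1,\dots,D_n$.
\end{itemize}
\end{Pp}

\begin{proof}
Choose distinct nonzero elements $a_0,a_1,\dots,a_n\in k$ and set
$$
c(s)=s^v\,(s-a_0)^\theta\prod_{j=1}^n(s-a_j)^{\rho(D_j)}\ \in\ A(k(s)).
$$
Apply Proposition~\ref{Pp_local} to $w$ and each $D_j$, with a common $e$ and with $z=s-a_j$. Denote the resulting points of $U$ by $u_j$. For $j\ge1$ choose $\tau_j\in T(k[[s-a_j]])$ such that $c(s)=\bar\tau_j\,(s-a_j)^{\rho(D_j)}$. By (\ref{eq_T}), the $\tau_j$-translate of the $j$-th loop is
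\begin{equation}\label{eq_local}
(\tau_ju_j\tau_j^{-1})\cdot\bigl(\eps^{ew}c(s)\bigr).
\end{equation}
Let $u(s)$ be given by Lemma~\ref{Lm_parts} for $R=k[[\eps]]$ and the elements $\tau_ju_j\tau_j^{-1}$, $1\le j\le n$. Consider the rational curve over $k((\eps))$
$$
y(s)=u(s)\cdot\bigl(\eps^{ew}c(s)\bigr).
$$
For $j\ge1$, its expansion at $a_j$ is a translate of (\ref{eq_local}) by an arc of $U$. So it extends to an arc of $X^\bullet$ meeting no color other than $D_j$. At $0$ and at $a_0$ the map $u$ is regular, so the expansions of $y$ there are standard of types $v$ and $\theta$ respectively.

Define $\phi(\eps,t)=y(t/\eps^e)$. By (\ref{eq_w}) the powers of $\eps$ in the $A$-component cancel, and
$$
\phi=u(t/\eps^e)\cdot\Bigl(t^v\,(t-a_0\eps^e)^\theta\prod_{j=1}^n(t-a_j\eps^e)^{\rho(D_j)}\Bigr).
$$
The coordinates of $u(t/\eps^e)$ are polynomials over $k[[\eps]]$ in the functions $\eps^e/(t-a_j\eps^e)$. So $\phi$ is a morphism to $X^\circ$ outside the divisors $t=0$ and $t=a_j\eps^e$, $0\le j\le n$. These functions vanish at $\eps=0$, and $u(\infty)=1$, hence $\phi_0=t^w$.

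Finally, the completed local ring of $S_k$ along $t=a\eps^e$, for $a\in k$, is $k((\eps))[[s-a]]$. So the loops of $\phi$ along the removed divisors are the expansions of $y$ described above.
\end{proof}

\Par{2.5} We will use Reguera's curve selection lemma (\cite{Re}, Corollary~4.8; see also \cite{dF}). It applies to maximal divisorial sets, since they are generically stable and are not contained in the arc space of $\Sing X$. It says that if $C_X(w)\subsetneq C_X(v)$, then there are a field $K$ and a morphism $S_K\to X$ whose special arc is the generic point of $C_X(w)$ and whose generic arc lies in $C_X(v)\setminus C_X(w)$.

\begin{proof}[Proof of Theorem~\ref{Th_main}]
b)$\Rightarrow$c). Write $w$ in the form (\ref{eq_w}) with $\theta\in\cV\cap\cC_Y$ and $D_j\in\cD_Y$, and take the family $\phi$ of Proposition~\ref{Pp_global}. A point of $X^\bullet$ that lies on no color outside $\cD_Y$ belongs to $X_Y$. Together with Lemma~\ref{Lm_types}, this shows that the rational map $\phi:S_k\dashrightarrow X_Y$ is defined at all points of codimension one. Since $S_k$ is normal and $X_Y$ is affine, $\phi$ is a morphism.

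\smallskip\noindent
c)$\Rightarrow$a). The morphism is a $k[[\eps]]$-point of $X_\infty$. By Lemma~\ref{Lm_types} its generic point lies in $C_X(v)$. So $C_X(v)$ contains an arc of type $w$, and by the same lemma it contains $C_X(w)$.

\smallskip\noindent
a)$\Rightarrow$b). Fix $Y$ and $v$. We prove the implication for all $w\in\cV\cap\cC_Y$, whether or not $Y$ is dense in the center of $w$. Choose $\lambda\in\Xi$ positive on $\cC_Y\setminus0$, and argue by induction on $\pair{w,\lambda}$.

If $C_X(w)=C_X(v)$, then $w=v$ and there is nothing to prove. Otherwise take $\phi:S_K\to X$ from the curve selection lemma. Its special arc is dominant with valuation $w$. So $\phi$ is a family and $\rho(\phi_0)=w$. The closed point of $S_K$ goes to the generic point of the center of $w$, which lies in $X_Y$. Hence $\phi$ factors through $X_Y$.

By Lemma~\ref{Lm_rho}, $\rho(\phi_\Gamma)\in M_Y$ for all $\Gamma\ne\Gamma_0$. Moreover, the type $v'$ of $\phi_\eta$ lies in $\cC_Y$, and $\rho(\phi_\eta)\in v'+M_Y$. Now Lemma~\ref{Lm_sum} gives
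$$
w-v'\in M_Y .
$$
The generic arc lies in $C_X(v)\setminus C_X(w)$, so Lemma~\ref{Lm_types} shows that $v'\ne w$ and $C_X(v')\subset C_X(v)$. Thus $\pair{v',\lambda}<\pair{w,\lambda}$. By induction $v\in\cC_Y$ and $v'-v\in M_Y$, hence $w-v\in M_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_loops}]
The scheme $S^*=\Spec k[[\eps]]((t))$ is the complement of the divisor $t=0$ in $S_k$. All its points have codimension at most one. If $w-v\in M$, the family of Proposition~\ref{Pp_global} with $\theta=0$ is therefore a morphism $S^*\to X^\bullet$, and it has the required types.

Conversely, let $\phi:S^*\to X^\bullet$ be as in the theorem. Translating by $G(k[[t]])$, we may assume that $\phi_0=t^w$. Then $\phi$ is a family. By Lemma~\ref{Lm_rho}, $\rho(\phi_\eta)\in v+M$. The other loops $\phi_\Gamma$ are of type $0$, so for them $\rho(\phi_\Gamma)\in M$. By Lemma~\ref{Lm_sum}, $w\in v+M$.
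\end{proof}

\Sect{3. Applications}

\Par{3.1 {\scshape Nash valuations and contact loci}} Let $X$ be an embedding, and $\cS\subset\cV$ the set of invariant valuations with center in $\Sing X$. In this subsection $Y$ denotes the orbit dense in the center of $w$.

\begin{Cor}\label{Cor_Nash}
The Nash valuations of $X$ are the $w\in\cS$ that cannot be written as $w=v+\mu$ with $v\in\cS\cap\cC_Y$ and $\mu\in M_Y\setminus0$.
\end{Cor}

\begin{proof}
The space of arcs through $\Sing X$ has finitely many irreducible components, and they are maximal divisorial sets \cite{IK,dFEI}. Since $G$ is connected, it preserves each of them, so their valuations are invariant. Thus the Nash valuations are the minimal elements of $\cS$ for $\le_X$, and Theorem~\ref{Th_main} applies.
\end{proof}

\begin{Cor}\label{Cor_values}
Assume that $X$ is locally factorial, and let $v,w\in\cV$ have centers on $X$. Then $v\le_Xw$ if and only if $v(f)\le w(f)$ for all $f\in\cO_{X,Y}$.
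\end{Cor}

\begin{proof}
Only the sufficiency needs a proof. The inequalities force $v$ to vanish on the units of $\cO_{X,Y}$. Every element of this local ring is a sum of two units, so $v\ge0$ on it, and $v\in\cC_Y$. The function $f_\lambda$ is regular on $X_Y$ whenever $\lambda\ge0$ on $\cC_Y$. Hence $w-v\in\cC_Y$.

As $X$ is locally factorial, each $B$-stable prime divisor of $X_Y$ is the divisor of an eigenfunction (\cite{Ti}, Sect.~17). So the vectors attached to these divisors form a part of a basis of $N$. They generate $\cC_Y$ and lie in $M_Y$, whence $M_Y=\cC_Y\cap N$.
\end{proof}

For smooth $X$ this solves the embedded Nash problem of \cite{ELM} for any nonzero $G$-stable ideal sheaf $\mathfrak a$. Indeed, the locus of arcs of contact order at least $m\ge1$ with $\mathfrak a$ has finitely many irreducible components, and they are maximal divisorial sets (\emph{loc.~cit.}). As above, their valuations are invariant. They are therefore the minimal elements of $\{v\in\cV\mid v(\mathfrak a)\ge m\}$ for the order of Corollary~\ref{Cor_values}.

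\begin{Rem}
Corollary~\ref{Cor_values} fails without the assumption on $X$. Let $G=\GL_2\times\GL_2$ act on $X^\bullet=\GL_2$. Identify $N$ with $\ZZ^2$ so that the type of $\operatorname{diag}(t^a,t^b)$, $a\ge b$, is $(a,b)$. There is one color $D$, and $\rho(D)=(-1,1)$. Let $X$ be the affine embedding whose closed orbit $Y$ has the color $D$ and the cone generated by $(2,1)$ and $(-1,1)$. Take $v=(2,1)$ and $w=(2,2)$. Then $w-v\in\cC_Y$, so $v\le w$ on $k[X]$ and on $\cO_{X,Y}$. But $\cV\cap\cC_Y=\{(a,b)\mid b\le a\le 2b\}$, so no element of $M_Y$ has $a+b=1$. Hence $w-v\notin M_Y$, and $C_X(w)\not\subset C_X(v)$.
\end{Rem}

\Par{3.2 {\scshape Horospherical varieties}} By a resolution of $X$ we mean one that is an isomorphism over the smooth locus. A valuation $\ord_E$ is \emph{essential} if its center on every resolution is an irreducible component of the preimage of $\Sing X$. Nash valuations are essential, and the classical Nash problem asks whether the converse holds \cite{IK}. It does not hold for all spherical varieties: the counterexample $x^2+y^2+z^2+u^5=0$ of Johnson and Koll\'ar \cite{JK} is spherical under $\SO_3\times\Gm$.

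An embedding is \emph{horospherical} if $H$ contains a maximal unipotent subgroup of $G$. Equivalently, $\cV=N$.

\begin{Th}\label{Th_horo}
Every essential valuation of a horospherical variety is a Nash valuation.
\end{Th}

\begin{proof}
We adapt to colored fans the subdivision argument used for toric varieties in \cite{IK}. Call a colored cone \emph{smooth} if the corresponding simple embedding is smooth. By the criterion of Pasquier and Timashev (\cite{Ti}, Sect.~28; \cite{BM}, Sect.~5), a horospherical colored cone $(\cC,\cF)$ is smooth if and only if
\begin{itemize}
\item $\cC$ is generated by a part of a basis of $N$, and $\rho$ maps $\cF$ injectively into this set of generators;
\item $\cF$ satisfies a condition on Dynkin diagrams, which does not involve $\cC$ and holds for $\cF=\emptyset$.
\end{itemize}
A lattice point of the fan of $X$ lies in $\cS$ if and only if it lies in no smooth cone. Faces of smooth cones are smooth. So, for each orbit $Y$, the set $\cS\cap\cC_Y$ is stable under adding elements of $\cC_Y\cap N$.

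\Step 1 Let $w$ be essential. It is invariant, because $X$ has an equivariant resolution on which the preimage of $\Sing X$ is a divisor. So $w$ is a primitive vector in $\cS$. Suppose that it is not a Nash valuation. By Corollary~\ref{Cor_Nash}, $w=v+\theta$ with $v\in\cS\cap\cC_Y$ and $0\ne\theta\in\cC_Y\cap N$. If $\theta\notin\cS$, it is a sum of generators of a smooth face of $\cC_Y$. Moving all but one of the summands to $v$, we may assume in this case that $\theta$ is the primitive generator of a smooth ray of the fan.

Since $w$ is primitive, $v$ and $\theta$ span a two-dimensional cone. The indecomposable lattice points of this cone subdivide it into cones generated by parts of bases of $N$. The vector $w$ is primitive and decomposable. So it lies in the relative interior of one of these two-dimensional cones, say $\cC'=\QQ_{\ge0}v_1+\QQ_{\ge0}v_2$. All lattice points of $\cC'$ outside the ray of $\theta$ lie in $\cS$. We may therefore assume that $v_1\in\cS$, and that either $v_2\in\cS$ or $v_2=\theta\notin\cS$.

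\Step 2 Take the star subdivision of the fan of $X$ at $v_1$ and then, if $v_2\in\cS$, at $v_2$. The smooth cones are not affected. After the first subdivision $\cC_Y$ is a union of cones having $v_1$ as a ray, so $\cC'$ belongs to the resulting fan.

Let $\cF_0$ be the set of colors occurring in smooth colored cones of $X$. Give each new cone the colors $D\in\cF_0$ such that $\rho(D)$ lies in this cone. For $D\in\cF_0$ the vector $\rho(D)$ generates a ray of the old fan with color $D$. So $D$ is a color of every old cone containing $\rho(D)$. We obtain in this way an embedding $X'$ with a proper morphism $X'\to X$, which is an isomorphism over the smooth locus of $X$.

No element of $\rho(\cF_0)$ lies in $\cS$. Hence the set of colors of $\cC'$ is either empty or equal to that of the smooth ray of $\theta$. By the above criterion, $X'$ is smooth along the orbit of $\cC'$, which is dense in the center of $w$. This center is strictly contained in the $G$-stable divisor of $X'$ attached to $v_1$, and that divisor lies over $\Sing X$. A resolution of $X'$ is thus a resolution of $X$ on which the center of $w$ is not a component of the preimage of $\Sing X$. This is a contradiction.
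\end{proof}

\Par{3.3 {\scshape Orbits on the affine Grassmannian}} Set $F=k((t))$ and $\Gr_G=G(F)/G(k[[t]])$. A subset of $\Gr_G$ is closed if it meets each closed subscheme of finite type in a closed set. Define the type of a point $gG(k[[t]])$ as the type of the loop $g^{-1}x_0$. By (\ref{eq_Cartan}), the set $O_v$ of points of type $v$ is either empty or a single $H(F)$-orbit.

\begin{Cor}
Let $H\subset G$ be any spherical subgroup. If $O_v$ and $O_w$ are nonempty, then $O_w\subset\overline{O_v}$ if and only if $w-v\in M$.
\end{Cor}

\begin{proof}
The type is defined for points over any field, and it is a constructible function on each closed subscheme $Z\subset\Gr_G$ of finite type. Indeed, let $R$ be a finitely generated domain and $\gamma\in X^\bullet(R((t)))$. Over the fraction field of $R$, some $G(k)$-translate of $\gamma$ is standard. Its coordinates in $U\times A$ are quotients of elements of $R[[t]]$. After inverting finitely many leading coefficients, it is standard of the same type at every point of $\Spec R$. Constructibility follows by noetherian induction.

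Any $k[[\eps]]$-point of $Z$ lifts to $G(k[[\eps]]((t)))$. By Theorem~\ref{Th_loops}, the constructible set of points of $Z$ with type in $v+M$ is therefore closed. This proves the necessity.

Conversely, let $w-v\in M$, and let $\phi:S^*\to X^\bullet$ be the family constructed in the proof of Theorem~\ref{Th_loops}. It suffices to lift $\phi$ to $G$ after extracting a root of $\eps$. Indeed, the inverse of a lift gives a $k[[\eps]]$-point of $\Gr_G$ of generic type $v$ and special type $w$, and $\overline{O_v}$ is $H(F)$-stable.

So consider the pull-back under $\phi$ of the $H$-torsor $G\to X^\bullet$. The loop $\phi_\eta$ is standard, and $t^v\in G(F)x_0$ since $O_v$ is nonempty. After extracting a root of $\eps$, the torsor thus becomes trivial over $k((\eps))((t))$. It then extends to the complement of the closed point in $S_k$.

Let $\bar H$ be the quotient of $H$ by its unipotent radical, and embed $\bar H$ in some $\GL_r$. Vector bundles extend across the closed point of the regular surface $S_k$, and $\GL_r/\bar H$ is affine. So the induced $\bar H$-torsor extends to $S_k$, where it is trivial. The original torsor therefore reduces to a unipotent group. Since $S^*$ is affine, it is trivial.
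\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BM} V. Batyrev, A. Moreau, The arc space of horospherical varieties and motivic integration, Compos. Math. 149 (2013), 1327--1352.

\bibitem{BLM} D. Bourqui, K. Langlois, H. Mourtada, The Nash problem for torus actions of complexity one, arXiv:2203.13109.

\bibitem{BHM} C. Boyer, J. Hurtubise, R. J. Milgram, Stability theorems for spaces of rational curves, Internat. J. Math. 12 (2001), 223--262.

\bibitem{BLV} M. Brion, D. Luna, Th. Vust, Espaces homog\`enes sph\'eriques, Invent. Math. 84 (1986), 617--632.

\bibitem{CY} T.-H. Chen, L. Yi, Singularities of orbit closures in loop spaces of symmetric varieties, arXiv:2310.20006.

\bibitem{dF} T. de Fernex, The space of arcs of an algebraic variety, arXiv:1604.02728.

\bibitem{dFEI} T. de Fernex, L. Ein, S. Ishii, Divisorial valuations via arcs, Publ. Res. Inst. Math. Sci. 44 (2008), 425--448.

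\bibitem{Do} R. Docampo, Arcs on determinantal varieties, Trans. Amer. Math. Soc. 365 (2013), 2241--2269.

\bibitem{DN} R. Docampo, A. Nigro, The arc space of the Grassmannian, Adv. Math. 306 (2017); arXiv:1510.08833.

\bibitem{ELM} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, Contact loci in arc spaces, Compos. Math. 140 (2004), 1229--1244.

\bibitem{FPP} J. Fern\'andez de Bobadilla, M. Pe Pereira, P. Popescu-Pampu, On the generalized Nash problem for smooth germs and adjacencies of curve singularities, Adv. Math. 320 (2017).

\bibitem{FM} M. Finkelberg, I. Mirkovi\'c, Semi-infinite flags I. Case of global curve $\PP^1$, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 81--112.

\bibitem{GN} D. Gaitsgory, D. Nadler, Spherical varieties and Langlands duality, Mosc. Math. J. 10 (2010), 65--137.

\bibitem{I1} S. Ishii, The arc space of a toric variety, J. Algebra 278 (2004), 666--683.

\bibitem{I2} S. Ishii, Maximal divisorial sets in arc spaces, Adv. Stud. Pure Math. 50 (2008), 237--249.

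\bibitem{IK} S. Ishii, J. Koll\'ar, The Nash problem on arc families of singularities, Duke Math. J. 120 (2003), 601--620.

\bibitem{JK} J. Johnson, J. Koll\'ar, Arc spaces of $cA$-type singularities, J. Singul. 7 (2013), 238--252.

\bibitem{K1} F. Knop, The Luna--Vust theory of spherical embeddings, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem{K2} F. Knop, Localization of spherical varieties, Algebra Number Theory 8 (2014), 703--728.

\bibitem{Lu} D. Luna, Vari\'et\'es sph\'eriques de type A, Publ. Math. IH\'ES 94 (2001), 161--226.

\bibitem{LV} D. Luna, Th. Vust, Plongements d'espaces homog\`enes, Comment. Math. Helv. 58 (1983), 186--245.

\bibitem{Na} D. Nadler, Matsuki correspondence for the affine Grassmannian, Duke Math. J. 124 (2004), 421--457.

\bibitem{Re} A. Reguera, A curve selection lemma in spaces of arcs and the image of the Nash map, Compos. Math. 142 (2006), 119--130; corrigendum, Compos. Math. 157 (2021).

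\bibitem{SW} Y. Sakellaridis, J. Wang, Intersection complexes and unramified $L$-factors, J. Amer. Math. Soc. 35 (2022), 799--910.

\bibitem{Ti} D. Timashev, Homogeneous spaces and equivariant embeddings, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
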